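\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\title{Group-valued frame functions in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a frame function on $\R^3$ with values in a finite abelian
group is constant. This is a Kochen--Specker theorem modulo every prime; the
prime $2$ is due to Vor\'a\v{c}ek and Navara. As an application, we show that
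a single qutrit admits a contextuality proof of Mermin--Peres type.
We also construct real-valued frame functions on $\R^3$ that are not additive
functions of the projection.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $H$ be a real or complex Hilbert space of finite dimension $n\geq3$.
A \emph{frame} is a set of $n$ mutually orthogonal lines in $H$.
A function $f$ from the lines of $H$ to an abelian group $A$ is a
\emph{frame function of weight $w$} if
\[
 f(\ell_1)+\cdots+f(\ell_n)=w
\]
for every frame. Such functions are the same as $A$-valued finitely additive
measures on the lattice of subspaces of $H$. By Gleason's theorem
\cite{Gle57}, a nonnegative real frame function has the form
$\operatorname{tr}(TP_\ell)$, where $P_\ell$ is the projection onto $\ell$.
The Kochen--Specker theorem \cite{KS67} excludes frame functions of weight $1$
with values in $\{0,1\}\subset\R$. Both theorems reduce to the case $H=\R^3$,
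and both use the order of the real numbers.

It is natural to ask what remains true for finite $A$, where no order is
available. Navara and Pt\'ak \cite{NP04} showed that $\F_2$-valued frame
functions on $\R^n$ are constant for $n\geq5$. Harding, Jager and Smith
\cite{HJS05} excluded nontrivial measures with values in any finite abelian
group when the Hilbert space is infinite-dimensional, by means of
configurations in the spaces $\R^{2^m}$. In dimension three, Vor\'a\v{c}ek and
Navara \cite{VN21} settled the case $A=\F_2$. To our knowledge, no odd prime
has been treated in dimension three. We treat all of them, and this
determines the groups that admit a nonconstant frame function.

Call $f$ \emph{linear} if $\sum_j n_jf(\ell_j)=0$ whenever
$\sum_j n_jP_{\ell_j}=0$ with $n_j\in\Z$. The classical unbounded frame
functions, obtained by composing $\operatorname{tr}(TP_\ell)$ with a
discontinuous additive function (see \cite{Dvu93}), are linear in this sense.

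\begin{thm}[Theorems \ref{thm:const} and \ref{thm:wild}]\label{thm:main}
Let $A$ be an abelian group.
\begin{enumerate}
\item If $A$ has no nonzero divisible subgroup, for instance if $A$ is
finite, then every $A$-valued frame function on $\R^3$ is constant.
\item If $A$ has a nonzero divisible subgroup, for instance if $A=\R$, then
there is an $A$-valued frame function on $\R^3$ that is not linear.
\end{enumerate}
\end{thm}

For the $2$-primary part of (1) we use \cite{VN21}. The proof for odd primes
is independent of that result. Its main step is the following identity, valid
for every frame function on $\R^3$ with values in a $\Z[1/2]$-module. If
$\ell_1,\ell_2,\ell_3$ lie in a plane $\Pi$ at mutual angles $\pi/3$, then
\begin{equation}\label{eq:hex}
 2\bigl(f(\ell_1)+f(\ell_2)+f(\ell_3)\bigr)=3\bigl(w-f(\Pi^\perp)\bigr).
\end{equation}
This is evident for linear $f$, but by (2) linearity cannot be assumed.

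Our application concerns linear constraint systems. The Mermin--Peres square
\cite{Mer90} is a linear system over $\Z/2$ that has an operator solution on
$\C^4$ and no classical solution (see Section~\ref{sec:lcs} for the
definitions). Qassim and Wallman \cite{QW20} studied the analogous question for
odd moduli and found obstructions for generalized Pauli operators. Slofstra
and Zhang \cite{SZ24} gave examples for odd primes, allowing
infinite-dimensional operators. We determine the dimensions $n\geq 3$ in which
examples exist.

\begin{thm}[Theorem \ref{thm:lcs}]\label{thm:lcsin}
Let $n\geq3$ and $d\geq2$. There is a finite linear system over $\Z/d$ with an
operator solution on $\C^n$ and no classical solution if and only if
$\gcd(n,d)>1$.
\end{thm}

We claim no priority for the existence of examples in some large dimension.
The point of the theorem is the exact dimension, and in particular the case
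$n=d=3$ of a single qutrit. The finite systems are obtained by compactness and
are not explicit.

Symmetrizing a frame function about an axis is a device from the proofs of
Gleason's theorem \cite{Gle57,CKM85}. We combine it with localization at a
character of the rotation group, in the spirit of the spectral analysis used
by Kiss and Laczkovich \cite{KL24} for the discrete Pompeiu problem.
Appendix~\ref{app:wild} proves Theorem~\ref{thm:main}~(2) by means of a
valuation. The idea of using valuations to produce frame functions goes back
to the $2$-adic colouring of the rational sphere by Godsil and Zaks
\cite{GZ88}.

\subsection*{Notation}
For $0<u<1$ we put $r(u)=u/(1-u)$. This is an increasing bijection from
$(0,1)$ to $(0,\infty)$, and $r(1-u)=r(u)^{-1}$. An angle is \emph{acute} if
it lies in $(0,\pi/2)$. Different occurrences of $\pm$ are independent unless
stated otherwise.

\section{Preliminaries}\label{sec:prelim}

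\subsection{The universal group}
Let $U$ be the abelian group generated by symbols $\langle\ell\rangle$, one
for each line in $\R^3$, and a symbol $\mathbf w$, subject to
\[
 \langle\ell_1\rangle+\langle\ell_2\rangle+\langle\ell_3\rangle=\mathbf w
\]
for every frame. The $A$-valued frame functions on $\R^3$ correspond to the
homomorphisms $U\to A$. Let $U_0$ be the subgroup generated by the differences
$\langle\ell\rangle-\langle\ell'\rangle$. Since the constant function $1$ is a
frame function, we have
\begin{equation}\label{eq:split}
 U=\Z\langle\ell_0\rangle\oplus U_0
\end{equation}
for any line $\ell_0$.

The following is the only result on frame functions that we quote.

\begin{thm}[{\cite{VN21}}]\label{thm:VN}
Every $\F_2$-valued frame function of weight $1$ on $\R^3$ is constant.
\end{thm}

Adding the constant function $1$ gives the same statement for weight $0$.

\subsection{Relations attached to an axis}\label{sec:axis}
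Let $R$ be the group ring of $\R/2\pi\Z$ over $\Z[1/2]$, with basis elements
$[\theta]$. It acts on $U[1/2]$ by rotations about the third coordinate axis.
Fix an acute angle $\tau$ and put
\[
 M:=U[1/2]\big/\bigl([\pi/2]+1,\ [2\tau]-1\bigr)U[1/2].
\]
On $M$ we have $[\pi/2]=-1$ and $[\pi]=1$. The element $\mathbf w$ is fixed by
rotations, so it vanishes in $M$.

For $0\le u<1$, let $\ell(u,\theta)$ be the line spanned by
\[
 (\sqrt{1-u}\cos\theta,\ \sqrt{1-u}\sin\theta,\ \sqrt u).
\]
We call $\theta$ its longitude. Let $E\in M$ be the class of $\ell(0,0)$, and
for $0<u<1$ let $F(u)\in M$ be the class of $\ell(u,0)$. The frame
$\ell(u,0),\ell(1-u,\pi),\ell(0,\pi/2)$ gives
\begin{equation}\label{eq:C}
 F(u)+F(1-u)=E\qquad(0<u<1).
\end{equation}

Let $u_1,u_2,u_3>0$ with $u_1+u_2+u_3=1$. For $\{i,j,k\}=\{1,2,3\}$, define an
acute angle $\alpha_k$ by
\begin{equation}\label{eq:angle}
 \cos^2\alpha_k=r(u_i)r(u_j),\quad\text{equivalently}\quad
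 \cot^2\alpha_k=u_iu_j/u_k.
\end{equation}

\begin{lem}\label{lem:T}
We have $\alpha_1+\alpha_2+\alpha_3=\pi$, and every acute triangle arises in
this way, with $u_k=\cot\alpha_i\cot\alpha_j$. In $M$ we have
\begin{equation}\label{eq:T}
 \begin{aligned}
 F(u_3)+[\alpha_2]F(u_1)+[-\alpha_1]F(u_2)&=0,\\
 F(u_3)+[-\alpha_2]F(u_1)+[\alpha_1]F(u_2)&=0.
 \end{aligned}
\end{equation}
Consequently, with $s(\alpha):=[\alpha]-[-\alpha]$,
\begin{equation}\label{eq:D}
 s(\alpha_j)F(u_i)=s(\alpha_i)F(u_j).
\end{equation}
\end{lem}

\begin{proof}
Choose an orthogonal matrix with third row
$(\sqrt{u_1},\sqrt{u_2},\sqrt{u_3})$, and write its columns as
$(\zeta_i,\sqrt{u_i})$ with $\zeta_i\in\R^2$. Then $|\zeta_i|^2=1-u_i$ and
$\zeta_i\cdot\zeta_j=-\sqrt{u_iu_j}$ for $i\ne j$. Hence the angle between
$\zeta_i$ and $\zeta_j$ is $\pi-\alpha_k$. Since
$\sum_i\sqrt{u_i}\,\zeta_i=0$, these three angles add up to $2\pi$.
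Conversely, the angles of an acute triangle satisfy
$\sum_{i<j}\cot\alpha_i\cot\alpha_j=1$, and the numbers
$u_k=\cot\alpha_i\cot\alpha_j$ satisfy \eqref{eq:angle}.

Rotating about the axis and reflecting in a plane through it, we see that
\[
 \ell(u_3,0),\quad \ell(u_1,\alpha_2-\pi),\quad \ell(u_2,\pi-\alpha_1)
\]
is a frame, and so is the triple with all longitudes negated. This proves
\eqref{eq:T}. Subtracting the two equations gives \eqref{eq:D} for
$(i,j)=(1,2)$. The other cases follow by renumbering.
\end{proof}

\subsection{Auxiliary lemmas}

\begin{lem}\label{lem:sign}
Let $a,b,e$ be elements of a $\Z[1/2]$-module, with $e\neq0$. If $a=\pm b$ and
$e-a=\pm(e-b)$, then $a=b$.
\end{lem}

\begin{proof}
If $a\neq b$, then $a=-b$ and $e-a=b-e$. Hence $2e=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:avoid}
Let $D$ be a proper subgroup of $\R$, and let $L_1,\dots,L_m:\R\to\R$ be
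nonconstant affine functions. Every interval of positive length contains a
point $x$ with $L_j(x)\notin D$ for all $j$.
\end{lem}

\begin{proof}
Each $L_j^{-1}(D)$ is a coset of a proper subgroup $D_j$ of $\R$. Suppose that
these cosets cover an interval of length greater than $h>0$. Then $\R$ is
covered by one coset of each of the groups $D_j+h\Z$.
By Neumann's lemma \cite{Neu54}, if finitely many cosets cover a group, then
one of the subgroups has finite index. However, $\R/D_j$ is a nonzero divisible
group, so it is not cyclic. Thus $\R/(D_j+h\Z)$ is nonzero and divisible, hence
infinite.
\end{proof}

\section{Main Result}\label{sec:main}

The key statement is the following.

\begin{prop}\label{prop:van}
The element $E\in M$ is zero.
\end{prop}

Until the end of Section~\ref{sec:van}, suppose that $E\neq0$. Choose a
maximal ideal $\fp$ of $R$ containing the annihilator of $E$, and replace $M$
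by the localization $M_\fp$. Then $E$ is still nonzero, and every element of
$R\smallsetminus\fp$ acts invertibly. Let $\chi(\theta)$ be the image of
$[\theta]$ in the field $R/\fp$, whose characteristic is not $2$. Then $\chi$
is a character, and
\begin{equation}\label{eq:chi}
 \chi(\pi/2)=-1,\qquad \chi(\pi/4)\neq\pm1.
\end{equation}

\subsection{Periodicity}
Put
\[
 Z:=\{u\in(0,1)\mid F(u)=0\}.
\]

\begin{lem}\label{lem:Z}
\leavevmode
\begin{enumerate}
\item The set $Z$ contains arbitrarily small elements.
\item Let $z\in Z$, and let $x,y>0$ with $x+y+z=1$. Then $F(x)=\pm F(y)$. If
$F(y)\neq0$ and $\alpha$ is the acute angle with $\cos^2\alpha=r(x)r(y)$, then
$\chi(\alpha)=\pm1$ and $F(x)=-\chi(\alpha)F(y)$.
\item If $z,z'\in Z$ and $z+z'<1$, then $1-z-z'\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:chi}, the angles $\theta$ with $\chi(\theta)^2=1$ form a
proper subgroup of $\R$. Its complement is dense. Take
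$\alpha_1\in(\pi/2-\tau,\pi/2)$ in this complement, and put $\alpha_3=\tau$ and
$\alpha_2=\pi-\tau-\alpha_1$. This is an acute triangle. The element
$s(\alpha_1)$ acts invertibly and $s(\tau)$ acts as zero, so \eqref{eq:D}
gives $u_3\in Z$. Moreover,
$u_3=\cot\alpha_1\cot\alpha_2<\cot\alpha_1\tan\tau$, which tends to $0$ as
$\alpha_1\to\pi/2$.

(2) Apply \eqref{eq:T} to $(u_1,u_2,u_3)=(x,y,z)$. Since $[\pi]=1$, we get
\[
 F(x)=-[\alpha]F(y)=-[-\alpha]F(y).
\]
Hence $([\alpha]-1)([\alpha]+1)F(y)=0$. At least one of the two factors acts
invertibly, so the other kills $F(y)$. If $F(y)\neq0$, that factor lies in
$\fp$. This proves (2), and (3) is a special case.
\end{proof}

Let $D\subset\R$ be the subgroup generated by the differences of elements of
$Z$. It is dense by Lemma~\ref{lem:Z}~(1). We write $\equiv$ for congruence
modulo $D$.

\begin{lem}\label{lem:per}
If $x,y\in(0,1)$ and $x\equiv y$, then $F(x)=F(y)$.
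\end{lem}

\begin{proof}
For $\varepsilon>0$, let $D_\varepsilon$ be generated by the differences of
elements of $Z\cap(0,\varepsilon)$. We first show that $D_\varepsilon=D$.
Given $z\in Z$ with $z\geq\varepsilon$, choose $a<a'$ in $Z$ with
$a'<\min(\varepsilon,1-z)$. Applying Lemma~\ref{lem:Z}~(3) twice gives
$1-z-a\in Z$ and $z-(a'-a)\in Z$. Repeating this with the same $a,a'$, we
reach an element of $Z\cap(0,\varepsilon)$ that is congruent to $z$ modulo
$D_\varepsilon$. Thus $D_\varepsilon=D$.

Next suppose that $x,y\in(\varepsilon,1-\varepsilon)$ and $x+a=y+a'$, with
$a,a'\in Z\cap(0,\varepsilon)$. By Lemma~\ref{lem:Z}~(2),
\[
 F(x)=\pm F(1-x-a)=\pm F(y).
\]
Since $(1-y)+a=(1-x)+a'$, the same argument gives $F(1-x)=\pm F(1-y)$.
Now \eqref{eq:C} and Lemma~\ref{lem:sign} give $F(x)=F(y)$.

In general, choose $\varepsilon$ with $x,y\in(2\varepsilon,1-2\varepsilon)$.
Write $y-x$ as a sum of differences of elements of $Z\cap(0,\varepsilon)$.
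Starting from $x$, add these terms one at a time, always taking one that
points towards $y$, until $y$ is reached. All intermediate points lie in
$(\varepsilon,1-\varepsilon)$, so the preceding case applies at each step.
\end{proof}

Since $D$ is dense, $F$ extends uniquely to a $D$-periodic function
$\Phi:\R\to M$. Fix $c\in Z$. By \eqref{eq:C} and Lemma~\ref{lem:Z}, for all
$u\in\R$ we have
\begin{equation}\label{eq:Phi}
 \begin{gathered}
 \Phi(u)+\Phi(1-u)=E,\qquad \Phi(1-c-u)=\pm\Phi(u),\\
 \Phi(u)=0\iff u\equiv c,\qquad 3c\equiv1.
 \end{gathered}
\end{equation}
In particular $\Phi(c)=0$ and $\Phi(1-c)=E$, so $D$ is a proper subgroup of
$\R$. Furthermore,
\[
 \Phi(0)=\eta E\quad\text{for some }\eta\in\{1,-1\}.
\]

\subsection{Proof of the vanishing}\label{sec:van}

\begin{lem}\label{lem:move}
Let $\delta\in D\cap(0,1)$, and let $\alpha$ be an acute angle with
$\chi(\alpha)\neq-\eta$. Define $u\in(\delta,1)$ by
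$r(u)=r(\delta)/\cos^2\alpha$. Then $u\equiv1-c$.
\end{lem}

\begin{proof}
Put $x=1-u$ and $y=u-\delta$. We must show that $F(x)=0$, so suppose
otherwise. Consider the triple $(u_1,u_2,u_3)=(x,y,\delta)$. By
\eqref{eq:angle}, we have $\alpha_2=\alpha$. By periodicity,
$F(x)+F(y)=E$ and $F(\delta)=\eta\bigl(F(x)+F(y)\bigr)$. Put
\[
 a:=\eta+[\alpha_2],\qquad b:=\eta+[-\alpha_1].
\]
After multiplying the second equation by $\eta$, the relations \eqref{eq:T}
become
\[
 aF(x)+bF(y)=0,\qquad [-\alpha_2]\,aF(x)+[\alpha_1]\,bF(y)=0.
\]
Hence $([-\alpha_2]-[\alpha_1])\,aF(x)=0$. By assumption $a$ acts invertibly,
so $[\alpha_1+\alpha_2]$ fixes $F(x)$. As $F(x)\neq0$, this forces
$\chi(\alpha_1+\alpha_2)=1$. Thus $a$ and $b$ have the same image in $R/\fp$,
and $b$ also acts invertibly. It follows that $[\alpha_1+\alpha_2]$ fixes
$F(y)=-b^{-1}aF(x)$. Therefore $bF(y)=aF(y)$, and the first relation gives
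$aE=0$. This is a contradiction.
\end{proof}

For $\delta\in D\cap(0,1)$, put
\[
 \lambda:=\frac{\delta}{1+\delta},\qquad
 I_\delta:=(\delta-\lambda,\ 1-\lambda).
\]
Any compact subset of $(0,1)$ lies in $I_\delta$ when $\delta$ is small enough.

\begin{lem}\label{lem:dich}
We have $c\equiv1$, $2\equiv0$ and $\eta=1$. For $\delta\in D\cap(0,1)$ and
$y\in I_\delta$,
\begin{equation}\label{eq:dich}
 y\in D\quad\text{or}\quad\lambda^2/y\in D.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:chi}, Lemma~\ref{lem:move} applies to $\alpha=\pi/4$. It gives
\begin{equation}\label{eq:2l}
 2\lambda\equiv1-c.
\end{equation}
For any acute $\alpha$ we have $\chi(\alpha)\chi(\pi/2-\alpha)=-1$, so the
lemma applies to at least one of $\alpha$ and $\pi/2-\alpha$. The two
corresponding numbers $u,u'$ satisfy $r(u)^{-1}+r(u')^{-1}=r(\delta)^{-1}$,
that is,
\[
 (u-\lambda)(u'-\lambda)=\lambda^2.
\]
As $\alpha$ varies, $u-\lambda$ runs through $I_\delta$. Hence, for every
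$y\in I_\delta$,
\begin{equation}\label{eq:dich0}
 \lambda+y\equiv1-c\quad\text{or}\quad\lambda+\lambda^2/y\equiv1-c.
\end{equation}

Take $\delta$ so small that $[1/4,2/3]\subset I_\delta$. By
Lemma~\ref{lem:avoid}, applied in the variable $1/y$, there is
$y\in[1/4,1/3]$ for which the second alternative in \eqref{eq:dich0} fails at
both $y$ and $2y$. Then $\lambda+y\equiv\lambda+2y\equiv1-c$, and so
$\lambda\equiv1-c$. Comparing with \eqref{eq:2l} gives $c\equiv1$. By
\eqref{eq:Phi}, we obtain $2\equiv0$ and $\Phi(0)=\Phi(1-c)=E$.

It remains to prove \eqref{eq:dich} for an arbitrary $\delta$. If $\lambda\in D$,
it is the same as \eqref{eq:dich0}. To see that $\lambda\in D$, note that
$I_\delta$ contains $y$ and $2y$ for all $y$ in some interval, because
$2(\delta-\lambda)=2\delta^2/(1+\delta)$ and $1-\lambda=1/(1+\delta)$, provided
that $2\delta^2<1$. In that range the preceding argument gives
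$\lambda\equiv1-c\equiv0$. If $2\delta^2\geq1$, use $y$ and $qy$ with
$q=(m+1)/m$ and $m$ large instead. Writing $y=my'$, we can choose $y'$ by
Lemma~\ref{lem:avoid} so that both $my'$ and $(m+1)y'$ lie in $I_\delta$ and
satisfy the first alternative in \eqref{eq:dich0}. Then $y'\in D$, and again
$\lambda\in D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:van}]
We first show that $\Phi$ is even. Since $c\equiv1$, \eqref{eq:Phi} gives
$\Phi(-u)=\pm\Phi(u)$ for all $u$. Applying this to $1-u$ and using
$2\equiv0$, we get
\[
 E-\Phi(-u)=\Phi(u+1)=\Phi(u-1)=\pm\Phi(1-u)=\pm\bigl(E-\Phi(u)\bigr).
\]
By Lemma~\ref{lem:sign}, $\Phi(-u)=\Phi(u)$.

Fix $b\in D\cap(0,1)$, so that $1-b\in Z$. Let $x\in(0,b)$ with $x\not\equiv1$.
Then $F(b-x)=F(x)\neq0$. By Lemma~\ref{lem:Z}~(2), the acute angle $\alpha$
with $\cos^2\alpha=r(x)r(b-x)$ satisfies $\chi(\alpha)=-1$. Hence
$\chi(\pi/2-\alpha)=1\neq-\eta$, and
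\[
 \cos^2(\pi/2-\alpha)=1-r(x)r(b-x)=\frac{1-b}{(1-x)(1-b+x)}.
\]
Apply Lemma~\ref{lem:move} to $b$ and $\pi/2-\alpha$. The resulting number $u$
lies in $D$, and $1-u=1/(1+r(u))$. Thus
\begin{equation}\label{eq:G}
 G(x):=\frac{(1-b)^2}{(1-b)^2+b(1-x)(1-b+x)}\equiv1
 \qquad(0<x<b,\ x\not\equiv1).
\end{equation}

The denominator of $G$ is a concave quadratic polynomial that is positive on
$[0,b]$. It therefore has real roots $x_-<0$ and $x_+>b$, and
\[
 G(x)=y_-(x)+y_+(x),\qquad
 y_-(x)=\frac{\kappa}{x-x_-},\quad y_+(x)=\frac{\kappa}{x_+-x},
\]
with $\kappa>0$. On $[0,b]$, both $y_-$ and $y_+$ are positive, and their sum
is less than $1$. Choose $\delta\in D\cap(0,1)$ so small that all their values
on $[0,b]$ lie in $I_\delta$.

The three functions $x-1$, $\lambda^2/y_-(x)$ and $\lambda^2/y_+(x)$ are affine
and nonconstant. By Lemma~\ref{lem:avoid}, there is $x\in(0,b)$ at which none
of them takes a value in $D$. By \eqref{eq:dich}, both $y_-(x)$ and $y_+(x)$
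lie in $D$, so $G(x)\equiv0$. Together with \eqref{eq:G}, this gives
$0\equiv1\equiv c$. But $\Phi(0)=E$ and $\Phi(c)=0$. This contradiction proves
the proposition.
\end{proof}

\subsection{Identities in a plane}
In this subsection, $f$ is a frame function of weight $w$ on $\R^3$ with values
in a $\Z[1/2]$-module.

\begin{prop}\label{prop:inv}
Suppose that $f$ is invariant under the rotation through an angle
$2\tau\in(0,\pi)$ about a line $\ell_0$. Then $2f(\ell)=w-f(\ell_0)$ for every
line $\ell\perp\ell_0$.
\end{prop}

\begin{proof}
Choose coordinates in which $\ell_0$ is the third axis and $\ell=\ell(0,0)$.
Let $\rho$ be the rotation through $\pi/2$ about $\ell_0$. The frame function
\[
 f':=f-f\circ\rho+f\circ\rho^2-f\circ\rho^3
\]
changes sign under $\rho$ and is invariant under the rotation through $2\tau$.
It therefore defines a homomorphism on the module $M$ of
Section~\ref{sec:axis}. By Proposition~\ref{prop:van},
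\[
 0=f'(\ell)=2\bigl(f(\ell)-f(\rho\ell)\bigr).
\]
Since $f(\ell)+f(\rho\ell)=w-f(\ell_0)$, the assertion follows.
\end{proof}

\begin{cor}\label{cor:hex}
The identity \eqref{eq:hex} holds.
\end{cor}

\begin{proof}
Let $\sigma$ be the rotation through $2\pi/3$ about $\Pi^\perp$. It permutes
$\ell_1,\ell_2,\ell_3$ cyclically. Apply Proposition~\ref{prop:inv} to
$f+f\circ\sigma+f\circ\sigma^2$, which has weight $3w$.
\end{proof}

Let $\alpha_0$ be the acute angle with $\cos^2\alpha_0=1/3$.

\begin{cor}\label{cor:cube}
Let $\Pi$ be a plane, and let $g(\theta)$ be the value of $f$ on the line of
$\Pi$ with polar angle $\theta$. Then
\begin{equation}\label{eq:cube}
 3\bigl(g(\theta+\alpha_0)+g(\theta-\alpha_0)\bigr)
 =2g(\theta)+4g(\theta+\pi/2).
\end{equation}
\end{cor}

\begin{proof}
Write $f(x,y,z)$ for the value on the line spanned by $(x,y,z)$. Choose
coordinates in which the lines of $\Pi$ at angles $\theta$ and $\theta+\pi/2$
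are spanned by $(0,0,1)$ and $(1,1,0)$. The lines at angles
$\theta\pm\alpha_0$ are then spanned by $(1,1,1)$ and $(1,1,-1)$. Applying
\eqref{eq:hex} to the planes orthogonal to these two lines gives
\begin{align*}
 2\bigl(f(1,-1,0)+f(1,0,-1)+f(0,1,-1)\bigr)&=3\bigl(w-f(1,1,1)\bigr),\\
 2\bigl(f(1,-1,0)+f(1,0,1)+f(0,1,1)\bigr)&=3\bigl(w-f(1,1,-1)\bigr).
\end{align*}
The frame condition gives
\begin{gather*}
 f(1,0,1)+f(1,0,-1)+f(0,1,1)+f(0,1,-1)=w+f(0,0,1),\\
 f(1,-1,0)=w-f(0,0,1)-f(1,1,0).
\end{gather*}
Hence the two left-hand sides above add up to $6w-2f(0,0,1)-4f(1,1,0)$. This
proves \eqref{eq:cube}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:const}
The group $U_0$ is divisible. If $A$ has no nonzero divisible subgroup, then
every $A$-valued frame function on $\R^n$ or $\C^n$, $n\geq3$, is constant.
\end{thm}

\begin{proof}
We first show that a frame function $f$ on $\R^3$ with values in $\F_p$ is
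constant. For $p=2$ this is Theorem~\ref{thm:VN}.

\smallskip
\noindent\textbf{(The case $p=3$)}
The identity \eqref{eq:cube} reduces to $g(\theta)=g(\theta+\pi/2)$. Thus $f$
takes equal values on orthogonal lines. Any two lines have a common
perpendicular, so $f$ is constant.

\smallskip
\noindent\textbf{(The case $p\geq5$)}
For a plane $\Pi$, put $h(\theta):=g(\theta)-g(\theta+\pi/2)$. Subtracting
\eqref{eq:cube} at $\theta+\pi/2$ from \eqref{eq:cube} at $\theta$, we get
\[
 h(\theta+\alpha_0)=-\tfrac23\,h(\theta)-h(\theta-\alpha_0).
\]
Let $m$ be the order of the matrix
$\left(\begin{smallmatrix}-2/3&-1\\1&0\end{smallmatrix}\right)$ in the finite
group $\mathrm{SL}_2(\F_p)$. Then $h$ has period $m\alpha_0$. The same is true
of $g$, because $2g(\theta)=h(\theta)+w-f(\Pi^\perp)$.

The number $2\cos2\alpha_0=-2/3$ is not an algebraic integer, so $\alpha_0/\pi$
is irrational. Hence $m\alpha_0\equiv\pm\beta\pmod\pi$ for an acute angle
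$\beta$, which does not depend on $\Pi$. We have shown that $f$ takes equal
values on any two lines at angle $\beta$. If two lines make an angle at most
$\beta$, some third line makes the angle $\beta$ with both. Thus $f$ is
locally constant, and therefore constant.

\smallskip
If $U_0\neq pU_0$ for a prime $p$, then by \eqref{eq:split} some homomorphism
$U\to\F_p$ is nonzero on $U_0$. This would be a nonconstant frame function.
Hence $U_0$ is divisible. Its image under any homomorphism to $A$ is then
zero, which proves the second assertion for $\R^3$.

Finally, two lines in $\R^n$ or $\C^n$ can be spanned by vectors with real
inner product. These vectors lie in the real span of an orthonormal triple.
A frame function restricts to a frame function on this copy of $\R^3$, so it
takes the same value on the two lines.
\end{proof}

\section{Linear constraint systems}\label{sec:lcs}

Let $d\geq2$ and $\omega=e^{2\pi i/d}$. Consider a finite system
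\[
 \sum_j a_{ij}x_j=b_i
\]
over $\Z/d$. A \emph{classical solution} is a solution in $\Z/d$. An
\emph{operator solution on $\C^n$} is a family of unitary operators $X_j$ on
$\C^n$ such that $X_j^d=1$, operators whose variables occur in a common
equation commute, and $\prod_jX_j^{a_{ij}}=\omega^{b_i}$ for every $i$; compare
\cite{CLS17,QW20}.

\begin{thm}\label{thm:lcs}
Let $n\geq3$ and $d\geq2$. There is a finite linear system over $\Z/d$ with an
operator solution on $\C^n$ and no classical solution if and only if
$\gcd(n,d)>1$.
\end{thm}

\begin{proof}
Suppose that $\gcd(n,d)=1$, and let $(X_j)$ be an operator solution. Write
$\det X_j=\omega^{y_j}$. Then $\sum_ja_{ij}y_j=nb_i$, so $x_j=n^{-1}y_j$ is a
classical solution.

Suppose that a prime $p$ divides $n$ and $d$. Take one variable $x_\ell$ for
each line in $\R^n$, and one equation
\begin{equation}\label{eq:sys}
 x_{\ell_1}+\cdots+x_{\ell_n}=1
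\end{equation}
for each frame. A solution in $\Z/d$ would reduce to an $\F_p$-valued frame
function of weight $1$. By Theorem~\ref{thm:const}, this function is constant,
so its weight is $0$. Thus there is no solution. By compactness of a product
of copies of $\Z/d$, some finite subsystem has no solution.

On the other hand, the unitary operators $X_\ell:=1+(\omega-1)P_\ell$ on
$\C^n$ satisfy $X_\ell^d=1$. Those belonging to a frame commute, and their
product is $\omega$. They form an operator solution of every finite subsystem.
\end{proof}

The case $n=d=3$ gives a proof of the Kochen--Specker theorem by counting
modulo $3$.

\begin{cor}\label{cor:count}
There is a finite list of frames in $\R^3$, with repetitions allowed, such that
the number of frames in the list is not divisible by $3$, while the number of
occurrences of each line is divisible by $3$.
\end{cor}

\begin{proof}
A finite subsystem of \eqref{eq:sys} is inconsistent over $\F_3$. Hence some
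linear combination of its equations reads $0=1$. Lift the coefficients to
$\{0,1,2\}$ and use them as multiplicities.
\end{proof}

\appendix
\section{Nonlinear frame functions}\label{app:wild}

Here we show that an unbounded frame function on $\R^3$ need not satisfy all
the integral linear relations among projections.

\begin{thm}\label{thm:wild}
If $A$ has a nonzero divisible subgroup, then there is an $A$-valued frame
function of weight $0$ on $\R^3$ that is not linear.
\end{thm}

\begin{proof}
We first take $A=\Q$. Fix a transcendental number $t\in(0,1)$. By Chevalley's
extension theorem, there is a valuation ring $\cO$ of $\C$ that contains
$\Q[1/t]$ and whose maximal ideal $\fm$ contains $1/t$. The ring $\cO$ is a
$\Q$-subspace of $\C$ that does not contain $t$. Choose a $\Q$-linear map
$\varphi:\C\to\Q$ with $\varphi(\cO)=0$ and $\varphi(t)=1$.

For a line $\ell$, let $u(\ell)$ be the square of the third coordinate of a
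unit vector on $\ell$. If $u(\ell)\notin\cO$, then $0<u(\ell)<1$ and $\ell$ has
a longitude $\theta(\ell)$. Define
\[
 f(\ell):=
 \begin{cases}
 \varphi(u(\ell))&\text{if }u(\ell)\notin\cO\text{ and }
 e^{2i\theta(\ell)}\in1+\fm,\\
 0&\text{otherwise}.
 \end{cases}
\]

Let $\ell,\ell'$ be orthogonal lines such that $u=u(\ell)$ and $u'=u(\ell')$
both lie outside $\cO$. Then $1/u,1/u'\in\fm$, so $r(u),r(u')\in-1+\fm$.
Orthogonality gives
\[
 \cos^2\bigl(\theta(\ell)-\theta(\ell')\bigr)=r(u)r(u')\in1+\fm.
\]
Thus $\xi:=e^{2i(\theta(\ell)-\theta(\ell'))}$ satisfies
$\xi+\xi^{-1}\in2+\fm$. It follows that $\xi$ is integral over $\cO$, so
$\xi\in\cO$. Then $(\xi-1)^2=\xi(\xi+\xi^{-1}-2)\in\fm$, and $\xi\in1+\fm$.

Consequently, in any frame, the condition $e^{2i\theta(\ell)}\in1+\fm$ holds
for all or for none of the lines with $u(\ell)\notin\cO$. The sum of $f$ over
the frame is therefore either $0$ or
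\[
 \varphi\bigl(u(\ell_1)+u(\ell_2)+u(\ell_3)\bigr)=\varphi(1)=0.
\]
Hence $f$ is a frame function of weight $0$.

For every $\theta$, the projections onto the three lines
$\ell(t,\theta+2\pi j/3)$, $j=0,1,2$, add up to
\[
 \operatorname{diag}\bigl(\tfrac32(1-t),\ \tfrac32(1-t),\ 3t\bigr).
\]
Since $\Q\subset\cO$, the only root of unity in $1+\fm$ is $1$. The sum of $f$
over these three lines is therefore $1$ for $\theta=0$, and $0$ for
$\theta=\pi/2$. Thus $f$ is not linear.

For general $A$, compose $f$ with a homomorphism $\Q\to A$ that sends $1$ to a
nonzero element. Such a homomorphism exists because $A$ has a nonzero
divisible subgroup.
\end{proof}

The relation that fails here involves lines that are not coplanar, in contrast
with \eqref{eq:hex} and \eqref{eq:cube}. We do not know whether every frame
function on $\R^3$ is linear on each plane.

\begin{thebibliography}{CKM85}

\bibitem[CKM85]{CKM85}
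R.~Cooke, M.~Keane and W.~Moran, \emph{An elementary proof of Gleason's
theorem}, Math. Proc. Cambridge Philos. Soc. \textbf{98} (1985), 117--128.

\bibitem[CLS17]{CLS17}
R.~Cleve, L.~Liu and W.~Slofstra, \emph{Perfect commuting-operator strategies
for linear system games}, J. Math. Phys. \textbf{58} (2017), 012202.

\bibitem[Dvu93]{Dvu93}
A.~Dvure\v{c}enskij, \emph{Gleason's theorem and its applications}, Kluwer,
Dordrecht, 1993.

\bibitem[Gle57]{Gle57}
A.~M. Gleason, \emph{Measures on the closed subspaces of a Hilbert space},
J. Math. Mech. \textbf{6} (1957), 885--893.

\bibitem[GZ88]{GZ88}
C.~D. Godsil and J.~Zaks, \emph{Colouring the sphere}, Research Report
CORR 88-12, University of Waterloo, 1988.

\bibitem[HJS05]{HJS05}
J.~Harding, E.~Jager and D.~Smith, \emph{Group-valued measures on the lattice
of closed subspaces of a Hilbert space}, Internat. J. Theoret. Phys.
\textbf{44} (2005), no.~5.

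\bibitem[KL24]{KL24}
G.~Kiss and M.~Laczkovich, \emph{Solutions to the discrete Pompeiu problem and
to the finite Steinhaus tiling problem}, preprint, 2024.

\bibitem[KS67]{KS67}
S.~Kochen and E.~P. Specker, \emph{The problem of hidden variables in quantum
mechanics}, J. Math. Mech. \textbf{17} (1967), 59--87.

\bibitem[Mer90]{Mer90}
N.~D. Mermin, \emph{Simple unified form for the major no-hidden-variables
theorems}, Phys. Rev. Lett. \textbf{65} (1990), 3373--3376.

\bibitem[Neu54]{Neu54}
B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math.
Soc. \textbf{29} (1954), 236--248.

\bibitem[NP04]{NP04}
M.~Navara and P.~Pt\'ak, \emph{For $n\geq5$ there is no nontrivial
$\Z_2$-measure on $L(\R^n)$}, Internat. J. Theoret. Phys. \textbf{43} (2004),
1595--1598.

\bibitem[QW20]{QW20}
H.~Qassim and J.~J. Wallman, \emph{Classical vs quantum satisfiability in
linear constraint systems modulo an integer}, J. Phys. A \textbf{53} (2020),
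385304.

\bibitem[SZ24]{SZ24}
W.~Slofstra and L.~Zhang, \emph{Operator solutions of linear systems and small
cancellation}, preprint, 2024.

\bibitem[VN21]{VN21}
V.~Vor\'a\v{c}ek and M.~Navara, \emph{Generalised Kochen--Specker theorem in
three dimensions}, Found. Phys. \textbf{51} (2021), article 67.

\end{thebibliography}

\end{document}
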